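# A short proof of the sharp degree bound for SONC certificates on the hypercube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dressler, Kurpisz and de Wolff showed that a polynomial of degree at most $n$ that is nonnegative on an $n$-dimensional Boolean hypercube, subject to constraints of degree at most $d$, has a certificate of degree $n+d$ by sums of nonnegative circuit polynomials (SONC). We give a short, self-contained proof that needs no commutative algebra and no theory of circuit polynomials. Constant multipliers already give the degree bound, and their normal form follows from the polarization identity. We also show that the bounds are optimal.

## 1. Statement and previous work

### Notation

Let $n\ge1$ and $H=\prod_{j=1}^n\{a_j,b_j\}$, where $a_j<b_j$ are real. Put
$$
g_j=(x_j-a_j)(x_j-b_j),\qquad y_j=\frac{x_j-a_j}{b_j-a_j}.
$$
A polynomial has the same degree in the coordinates $y$ as in $x$. For $v\in H$, the polynomial
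$$
\delta_v=\prod_{j:\,v_j=b_j}y_j\prod_{j:\,v_j=a_j}(1-y_j)
$$
has degree $n$, equals $1$ at $v$, and vanishes on the rest of $H$.

Let $P\subset\mathbb R[x]$ be a finite set of polynomials of degree at most $d$, with $d=0$ if $P$ is empty. Let
$$
H_P=\{v\in H: p(v)\ge0\text{ for all }p\in P\}.
$$
The *constraints* are the polynomials $\pm g_j$, the box constraints $y_j$ and $1-y_j$, and the members of $P$.

A *circuit polynomial* [5] has the form $\sum_i c_ix^{\alpha(i)}+cx^\beta$. Here $c_i>0$, the $\alpha(i)\in(2\mathbb N)^n$ are the vertices of a simplex, and $\beta$ lies in its relative interior. As in [2], monomial squares count as circuit polynomials. A *SONC* is a nonnegative linear combination of circuit polynomials that are nonnegative on $\mathbb R^n$. The SONCs of degree at most $2k$ form the cone $C_{n,2k}$.

The only SONCs we construct are nonnegative constants and sums of squares $(cu\pm w)^2$, where $u,w$ are monomials in $x$ and $c\ne0$. For $u\ne w$, such a square is a circuit polynomial, because the exponent of $uw$ is the midpoint of those of $u^2$ and $w^2$. For $u=w$, it is a nonnegative multiple of $u^2$.

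A *SONC certificate of degree at most $D$* for $f$ is an identity
$$
f=\sum_i s_ih_i,\qquad \deg(s_ih_i)\le D\ \text{ for every } i,
$$
where each $s_i$ is a SONC and each $h_i$ is a product of constraints. Empty products and repeated factors are allowed.

### The theorem

**Theorem 1.** *Let $f\in\mathbb R[x]$, $D=\max(\deg f,\,n+d)$ and $k=\lceil D/2\rceil-1$. The following are equivalent.*

**(a)** *$f\ge0$ on $H_P$.*

**(b)** *$f$ has a SONC certificate of degree at most $D$ in which all multipliers $s_i$ are nonnegative constants.*

**(c)** *There are $c_v\ge0$, $p_v\in P\cup\{1\}$ and $s_1,\dots,s_{2n}\in C_{n,2k}$ such that*
$$
f=\sum_{v\in H_P}c_v\delta_v+\sum_{v\in H\setminus H_P}c_v\delta_vp_v+\sum_{j=1}^n s_jg_j+\sum_{j=1}^n s_{n+j}(-g_j). \tag{1}
$$

For $\deg f\le n$, this is the main theorem of Dressler, Kurpisz and de Wolff. Part (c) is [2, Theorem 4.3], and part (b) strengthens their degree $n+d$ bound [2, Corollary 4.8]. All numbering and comments on [2] refer to the arXiv version of February 2018.

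Three details of the printed statement need care. Section 3 shows that our reading of each is forced.

- Theorem 4.3 of [2] has $s_j\in C_{n,n-2}$. This is false in general, and our $2k$ is the smallest correct bound.
- It has $p_v\in P$, although its proof also uses $p_v=1$.
- Section 2 of [2] introduces box constraints $N\pm x_j$, but the proof uses the facets of the cube [2, Lemma 4.5]. We use the facets too.

### Previous proofs

The proof in [2] interpolates $f$ on $H$ and then treats the remainder in two stages.

1. It places the remainder in the ideal $(g_1,\dots,g_n)$ with a degree bound. This uses radical ideals, Seidenberg's lemma and Buchberger's criterion [2, Proposition 4.6].
2. It completes each monomial of each cofactor to a nonnegative circuit polynomial. This uses a case analysis on the parities of the exponents, the circuit-number criterion of Iliman and de Wolff [5], and a further parity argument for the degree [2, Theorem 4.7].

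Kurpisz and de Wolff [7] follow this construction and check that its multipliers can be taken to be sums of binomial squares. They also show that the SONC and Sherali–Adams hierarchies, with products of constraints allowed, are equivalent on the Boolean cube up to constant factors in the degree. I know of no simpler published proof of the theorem.

The interpolation step is classical. It underlies the exactness of the Sherali–Adams hierarchy [10]. Laurent and Sun [8, §2.1] treat multilinear $f$ without constraints, and the device of dividing by a violated constraint appears in [9, §2] as well as in [2]. Lemma 2 below is the standard multilinear reduction. For polynomials vanishing on $H$, it is a special case of Alon's Nullstellensatz [1, Theorem 1.1]. We prove it in full.

### What is new

We keep the interpolation step, which the shape of (1) dictates, and do stage 1 by the elementary reduction. The main simplification is that **stage 2 is unnecessary**. In the coordinates $y$, every term of the remainder is already a nonnegative multiple of a product of constraints. This proves (b) with no circuit construction. The normal form (c) then takes one more identity, applied in the same way to every monomial.

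The shorter proof also gives more. When $n+d$ is odd, any proof through (1) must in general produce summands of degree $n+d+1$, whereas (b) has degree $n+d$ for both parities. Proposition 3 shows that both (b) and (c) are optimal.

## 2. The proof

**Lemma 2.** *Every $F\in\mathbb R[x]$ can be written as*
$$
F=\sum_{v\in H}F(v)\,\delta_v+\sum_{j=1}^n q_jg_j,\qquad \deg(q_jg_j)\le\deg F .
$$

*Proof.* By linearity we may take $F=y^\alpha$. If some $\alpha_j\ge2$, use
$$
y_j^2=y_j+\frac{g_j}{(b_j-a_j)^2}
$$
to lower $\alpha_j$ by one. This changes $F$ by a multiple of $g_j$ of degree $\deg F$, and leaves its values on $H$ unchanged. By induction we may therefore take $F=\prod_{j\in S}y_j$ for some set $S$. Then
$$
F=\prod_{j\in S}y_j\prod_{j\notin S}\bigl(y_j+(1-y_j)\bigr),
$$
and multiplying out gives $\sum_vF(v)\delta_v$. ∎

*Proof of Theorem 1.* Every summand in (b) or (c) is nonnegative on $H_P$, so each of (b) and (c) implies (a).

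Assume (a), and let $v\in H$. If $f(v)\ge0$, put $p_v=1$. Otherwise $v\notin H_P$, and we choose $p_v\in P$ with $p_v(v)<0$. In both cases $c_v:=f(v)/p_v(v)\ge0$. The polynomial $f-\sum_vc_v\delta_vp_v$ vanishes on $H$ and has degree at most $D$, so Lemma 2 gives
$$
f=\sum_{v\in H}c_v\delta_vp_v+\sum_{j=1}^nq_jg_j,\qquad \deg q_j\le D-2. \tag{2}
$$

For (b), expand each $q_j$ in monomials in $y$. Each resulting term is
$$
c\,y^\alpha g_j=|c|\,y^\alpha(\pm g_j).
$$
Like each $c_v\delta_vp_v$, it is a nonnegative constant times a product of constraints, of degree at most $D$. So (2) is the required certificate.

For (c), expand each $q_j$ in monomials in $x$. Since $D-2\le2k$, each term has the form $c\,uw$ with monomials $u,w$ of degree at most $k$, and
$$
c\,uw=\tfrac14(cu+w)^2-\tfrac14(cu-w)^2 .
$$
Summing over the terms gives $q_j=s_j-s_{n+j}$ with $s_j,s_{n+j}\in C_{n,2k}$. Since $p_v=1$ for $v\in H_P$, identity (2) becomes (1). ∎

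This completes the proof of the main theorem. The remaining sections are complements.

## 3. The statement is best possible

Let $n,d\ge1$ and $o=(a_1,\dots,a_n)$. Take
$$
p=(y_1+\dots+y_n)^d-\tfrac12,\qquad P=\{p\},\qquad f=-\delta_o .
$$
Then $H_P=H\setminus\{o\}$, and $f$ has degree $n$ and vanishes on $H_P$. Constraints that cut off a single vertex are a known source of hard instances for the Lasserre hierarchy [6].

**Proposition 3.** *For this instance:*

1. *every SONC certificate for $f$ has a summand of degree at least $n+d$;*
2. *every representation (1) with SONC multipliers has some $s_j$ of degree at least $2\lceil (n+d)/2\rceil-2$.*

*Proof.* For the first claim, note that the summands are nonnegative on $H_P$ and add up to zero there. So each of them vanishes on $H_P$. Some summand $T$ is negative at $o$. The only constraint that is negative at $o$ is $p$, so $T=pG$ for a polynomial $G$ with $G(o)\ne0$. Since $p>0$ on $H_P$, the polynomial $G$ vanishes on $H_P$. Lemma 2 now gives
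$$
G(o)\delta_o=G-\sum_jq_jg_j,
$$
where the right side has degree at most $\deg G$. Hence $\deg G\ge n$ and $\deg T\ge n+d$.

For the second claim, evaluate (1) on $H$. This gives $c_v=0$ for $v\ne o$, and $p_o=p$, $c_o=2$. Therefore
$$
\sum_j(s_j-s_{n+j})g_j=-\delta_o(1+2p)=-2\delta_o\,(y_1+\dots+y_n)^d .
$$
The right side has degree $n+d$, so one of $s_1,\dots,s_{2n}$ has degree at least $n+d-2$. That polynomial is nonnegative on $\mathbb R^n$, so its degree is even. ∎

In particular, the printed bound $s_j\in C_{n,n-2}$ fails for every $d\ge1$. Rounding up is needed even when $P$ is empty. For odd $n\ge3$ and $f=x_1^{n-2}g_1$, all $c_v$ vanish, and the same argument gives some $s_j$ of degree at least $n-1$.

**The choice $p_v=1$ must be allowed.** Take $P=\{p\}$ as above and $f=1$. Evaluating (1) at $o$ gives $c_op_o(o)=1$, which is impossible for $p_o=p$.

**The facets cannot be replaced by a larger box.** This follows from the counting idea of [2, Lemma 5.2]. Take $H=\{\pm1\}^2$, $P=\emptyset$, and box constraints $N\pm x_j$ with $N>1$. Suppose that $\delta_o$ has a certificate, and split its multipliers into single circuit polynomials. Every summand is nonnegative on $H$, so it vanishes at the three vertices other than $o$.

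A product of constraints now vanishes everywhere or nowhere on $H$. A circuit polynomial restricts on $H$ to $A+Bx^\beta$, which has $0$, $2$ or $4$ zeros there. So every summand also vanishes at $o$, a contradiction.

## 4. Short certificates

The second result announced in [2] is its Theorem 4.9: if $|P|$ is polynomial in $n$, a certificate of degree $E$ can be shortened to $n^{O(E)}$ circuit polynomials. The proof there applies Carathéodory's theorem to each multiplier and then counts the products of constraints. Applying it once, to the whole certificate, removes both the count and the hypothesis on $|P|$.

**Proposition 4.** *If $f$ has a SONC certificate of degree at most $E$, then it has one of degree at most $E$ with at most $\binom{n+E}{E}\le(n+1)^E$ summands, in which each multiplier is a single nonnegative circuit polynomial.*

*Proof.* Split each multiplier into nonnegative circuit polynomials. This does not raise the degree, because the leading forms of nonnegative polynomials are nonnegative and cannot cancel. All summands then lie in the space of polynomials of degree at most $E$, which has dimension $\binom{n+E}{E}$.

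Carathéodory's theorem for cones [3, 4] says that a nonnegative combination of vectors in an $m$-dimensional real space is a nonnegative combination of at most $m$ of them. Apply it to the summands, and absorb the coefficients into the circuit polynomials. ∎

## References

[1] N. Alon, *Combinatorial Nullstellensatz*, Combin. Probab. Comput. 8 (1999), 7–29.

[2] M. Dressler, A. Kurpisz and T. de Wolff, *Optimization over the Boolean hypercube via sums of nonnegative circuit polynomials*, arXiv:1802.10004. Also MFCS 2018, LIPIcs 117, 82:1–82:17, and Found. Comput. Math. 22 (2022).

[3] C. Carathéodory, *Über den Variabilitätsbereich der Fourier'schen Konstanten von positiven harmonischen Funktionen*, Rend. Circ. Mat. Palermo 32 (1911), 193–217.

[4] A. Schrijver, *Theory of Linear and Integer Programming*, Wiley, 1986, Chapter 7.

[5] S. Iliman and T. de Wolff, *Amoebas, nonnegative polynomials and sums of squares supported on circuits*, Res. Math. Sci. 3 (2016), article 9.

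[6] A. Kurpisz, S. Leppänen and M. Mastrolilli, *On the hardest problem formulations for the 0/1 Lasserre hierarchy*, Math. Oper. Res. 42 (2017), 135–143.

[7] A. Kurpisz and T. de Wolff, *New dependencies of hierarchies in polynomial optimization*, arXiv:1903.04996 (2019).

[8] M. Laurent and Z. Sun, *Handelman's hierarchy for the maximum stable set problem*, arXiv:1305.7319 (2013).

[9] M. Mastrolilli, *High degree sum of squares proofs, Bienstock–Zuckerberg hierarchy and Chvátal–Gomory cuts*, arXiv:1709.07966 (2017).

[10] H. D. Sherali and W. P. Adams, *A hierarchy of relaxations between the continuous and convex hull representations for zero-one programming problems*, SIAM J. Discrete Math. 3 (1990), 411–430.
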